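\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\shift}{\operatorname{Shift}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

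\begin{document}

\title{The Holroyd-Talbot conjecture for chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Holroyd-Talbot conjecture, including its uniqueness statement, for all chordal graphs, and in particular for all trees. That is, if every maximal independent set of a chordal graph has at least $2r$ vertices, then no intersecting family of independent $r$-sets is larger than the largest star; if every one has more than $2r$ vertices, then only stars are extremal. This removes the isolated vertex required in theorems of Hurlbert and Kamat and of Bulavka and Woodroofe. The proof applies to a broader class of simplicial complexes, and shows for example that every graph with at least $2r$ components has the Erd\H{o}s-Ko-Rado property for $r$-sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many independent $r$-sets of a graph can pairwise intersect? Call a family of sets \emph{intersecting} if no two of its members are disjoint. For a graph with no edges, the answer is classical.

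\begin{thm}[Erd\H{o}s, Ko, and Rado \cite{EKR}; see also \cite{HM}]\label{thm:EKR}
If $n\geq 2r$, then an intersecting family of $r$-subsets of $[n]$ has at most $\binom{n-1}{r-1}$ members. If $n>2r$, then equality holds only for the family of all $r$-subsets through one element.
\end{thm}

The independent sets of a graph form a simplicial complex, and the question makes sense in any complex $\Delta$. The $r$-element faces through a vertex $v$ form an intersecting family, called the \emph{star} at $v$. We call $\Delta$ \emph{$r$-EKR} if no intersecting family of $r$-element faces is larger than the largest star, and \emph{strictly $r$-EKR} if in addition every intersecting family of that size is a star. We apply the same words to a graph through its independence complex. The central problem on this property was posed for graphs by Holroyd and Talbot, and for complexes by Borg.

\begin{conjecture}[Holroyd and Talbot \cite{HT}; Borg \cite{Borg}]\label{conj:HTB}
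If every facet of $\Delta$ has at least $d$ vertices, then $\Delta$ is $r$-EKR for $r\leq d/2$, and strictly $r$-EKR for $r<d/2$.
\end{conjecture}

For a graph $G$, the best value of $d$ is the least size $\mu(G)$ of a maximal independent set.

We refer to Hurlbert \cite{Survey} for the history of Conjecture~\ref{conj:HTB}. For general complexes, Borg \cite{Borg} proved the EKR property for $r$ up to order $d^{1/3}$, and Kupavskii \cite{Kup} for $r$ up to order $d/\log d$. The broadest results that reach $r=d/2$ assume a special vertex. Hurlbert and Kamat \cite{HK} proved the conjectured bound for chordal graphs with an isolated vertex, and Woodroofe \cite{Woo} extended it to near-cones of high depth. Bulavka and Woodroofe \cite{BW} then proved strictness in both settings. In each case the special vertex is the center of a largest star, and the family can be shifted towards it.

Much less is known without such a vertex. Among chordal graphs, the solved cases are particular families, such as powers of paths and unions of cliques \cite{HST}, certain chains of cliques \cite{HK}, certain trees of depth two \cite{FJT}, and unions of three-vertex paths \cite{FHK}. Unions of four-vertex paths and unions of claws are named in \cite{Survey} as the next cases to try. For spiders on $n$ vertices, Frankl and Hurlbert \cite{FH} reached $r$ of order $\sqrt n$. One obstacle is that there is no known rule for where to shift. Even in a tree, the largest star need not be centered at a leaf \cite{Baber,BorgStars}.

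Our main theorem settles the chordal case completely.

\begin{thm}\label{thm:chordal}
Every chordal graph $G$ is $r$-EKR for $r\leq\mu(G)/2$, and strictly $r$-EKR for $r<\mu(G)/2$.
\end{thm}

\begin{cor}
Conjecture~\ref{conj:HTB} holds for all forests and for all interval graphs.
\end{cor}

We deduce Theorem~\ref{thm:chordal} from a theorem on complexes. Call a face $W$ of $\Delta$ a \emph{$d$-reservoir} if
\begin{enumerate}
\item every minimal nonface that meets $W$ has two elements, and
\item for every face $S$ disjoint from $W$, there are at least $d-|S|$ vertices $z\in W$ such that $S\cup\{z\}$ is a face.
\end{enumerate}
The first condition is automatic in an independence complex. The minimal nonfaces that avoid $W$ may have any size, and a largest star need not be centered in $W$.

\begin{thm}\label{thm:reservoir}
A simplicial complex with a $d$-reservoir is $r$-EKR for $r\leq d/2$, and strictly $r$-EKR for $r<d/2$.
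\end{thm}

If there is a $d$-reservoir, then all facets have at least $d$ vertices. For chordal graphs the converse holds. This is a min-max statement, closely related to Farber's linear programming treatment of independent domination \cite{Farber}. We give a direct proof.

\begin{prop}\label{prop:minmax}
The independence complex of a chordal graph $G$ has a $\mu(G)$-reservoir.
\end{prop}

Theorem~\ref{thm:chordal} is immediate from Theorem~\ref{thm:reservoir} and Proposition~\ref{prop:minmax}.

\subsection{Main strategy}

We never locate a largest star. Our starting point is the recent proof of Chv\'atal's conjecture by Chang, Liu, and Liu \cite{CLL}, in the spectral form found by Ellis, Filmus, and Friedgut \cite{EFF}. That argument applies to weights that decrease under inclusion, so it does not apply directly to a single level of a complex. We bridge the gap in three steps.

First, we sort the members of an intersecting family by their part $S$ outside the reservoir. We send the vertices of the reservoir to random vectors in $\RR^{2r}$, so that the members with a given $S$ determine a subspace of $\bigwedge^r\CC^{2r}$. This use of generic vectors goes back to Lov\'asz \cite{Lovasz}, and it also underlies Kalai's algebraic shifting \cite{Kalai}.

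Second, we bound the number of these members by a piecewise linear function of the dimension of the subspace. The function has two slopes, and both decrease as $S$ grows. We use the slopes as weights on the two eigenspaces of the Hodge star.

Third, we prove an orthogonality relation that couples the sets $S$ with the Efron-Stein decomposition in the random vectors. It lets us charge every term of the resulting quadratic estimate to a single star. The vectors $p_A$ of Section~\ref{sec:weighted}, their parity twist, and the count of pairs with a given symmetric difference are adapted from \cite{EFF}, where a version of Chv\'atal's conjecture for subspaces is also proved.

\subsection{Applications}

Reservoirs also occur in graphs that are far from chordal.

\begin{cor}\label{cor:packing}
Suppose that a graph $G$ has $d$ vertices with pairwise disjoint closed neighborhoods. Then $G$ is $r$-EKR for $r\leq d/2$, and strictly $r$-EKR for $r<d/2$. This applies in particular if
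\begin{enumerate}
\item $G$ has at least $d$ connected components, or
\item $G$ has maximum degree $k$ and at least $(k^2+1)d$ vertices.
\end{enumerate}
\end{cor}

\begin{proof}
The $d$ vertices form an independent set $W$, and any other vertex has at most one neighbor in $W$. So $W$ is a $d$-reservoir. In (1), take vertices from distinct components. In (2), choose greedily, noting that a ball of radius two has at most $k^2+1$ vertices.
\end{proof}

Part (1) was known when one component is an isolated vertex \cite{Woo,BW}. For fixed $k$, part (2) gives a range of $r$ that is linear in the number $n$ of vertices, where \cite{FH} gives order $\sqrt n$ and \cite{Kup} gives order $n/\log n$.

\subsection*{Organization}

Section~\ref{sec:background} collects standard tools. Proposition~\ref{prop:minmax} is proved in Section~\ref{sec:chordal}. Section~\ref{sec:subspaces} compares the size of a family with the dimension of its subspace, and Section~\ref{sec:weighted} proves a weighted inequality for these dimensions. In Section~\ref{sec:EKR} we combine the two to prove Theorem~\ref{thm:reservoir}.

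\section{Background}\label{sec:background}

All graphs and complexes are finite. The EKR statements are trivial for $r=1$, so we fix $r\geq2$ from now on. We write $t_+=\max(t,0)$, and $\sd$ for symmetric difference.

\subsection{Complexes and graphs}

A \emph{simplicial complex} is a family of sets, called \emph{faces}, that is closed under taking subsets. Its maximal faces are \emph{facets}. We let $f_k$ count faces with $k$ elements, so that the star at $v$ has $f_{r-1}(\link_\Delta v)$ members.

In a graph, $N(v)$ and $N[v]$ are the open and closed neighborhoods of $v$, and $N[A]=\bigcup_{v\in A}N[v]$. A graph is \emph{chordal} if it has no induced cycle of length four or more. By a theorem of Dirac \cite{Dirac}, every nonempty chordal graph has a \emph{simplicial} vertex, meaning a vertex $v$ for which $N[v]$ is a clique.

\subsection{Shadows and shifting}

The \emph{upper shadow} $\nabla\cS$ of $\cS\subseteq\binom{[m]}{i}$, where $i<m$, consists of the $(i+1)$-subsets of $[m]$ that contain a member of $\cS$. The local LYM inequality says that the density of $\nabla\cS$ in $\binom{[m]}{i+1}$ is at least the density of $\cS$ in $\binom{[m]}{i}$, with equality only when $\cS$ is empty or complete. The Kruskal-Katona theorem \cite{Kruskal,Katona} says that, for given $|\cS|$, an initial segment of the lexicographic order minimizes $|\nabla\cS|$. In this order the sets containing $1$ come first.

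The \emph{combinatorial shift} $\shift_{x\leftarrow y}$ of a family replaces each member $Y$ with $y\in Y$ and $x\notin Y$ by $(Y\setminus\{y\})\cup\{x\}$, unless the latter is already a member. Finitely many shifts with $x<y$ turn any family on $[n]$ into a \emph{shifted} family of the same size, that is, one fixed by all such shifts \cite{Frankl}.

\subsection{The Hodge star}

Let
\[
K={\textstyle\bigwedge^r}\CC^{2r}\qquad\text{and}\qquad h=\binom{2r-1}{r-1},
\]
so that $\dim K=2h$. We give $K$ the Hermitian inner product in which the monomials $e_I$ are orthonormal. The Hodge star $*$ sends $e_I$ to $\pm e_{[2r]\setminus I}$, commutes with the action of $SO(2r)$, and has square $(-1)^r$. Put $\star=(\sqrt{-1})^{\,r}*$. This is a unitary involution of trace zero, so its eigenspaces $K^+$ and $K^-$ both have dimension $h$. Let $P_+$ and $P_-$ be the orthogonal projections onto them. For real forms $\xi,\zeta\in K$,
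\begin{equation}\label{eq:hodge}
\xi\wedge\zeta=0\quad\Longleftrightarrow\quad\xi\perp\star\zeta.
\end{equation}

\begin{lem}\label{lem:schur}
If $M\in\End K$ commutes with $SO(2r)$, then $P_+MP_-=P_-MP_+=0$.
\end{lem}

\begin{proof}
The diagonal matrices in $SO(2r)$ act on $e_I$ and $e_{I'}$ by the same character only when $I'$ is $I$ or its complement. So for a fixed $I$ we have $Me_I=ce_I+c'\star e_I$ with scalars $c,c'$. The operator $M-c-c'\star$ kills the $SO(2r)$-orbit of $e_I$, which spans $K$. Hence $M=c+c'\star$.
\end{proof}

\subsection{The Efron-Stein decomposition}

Let $\gamma=(\gamma_z)_{z\in W}$ be independent standard Gaussian vectors in $\RR^{2r}$. We consider square-integrable functions of $\gamma$ with values in $\End K$, under the inner product $\langle f,g\rangle=\EE\tr(g^*f)$. Note that $\langle f,g\rangle=0$ if $f(\gamma)$ and $g(\gamma)$ always have orthogonal images.

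This space is an orthogonal direct sum of subspaces indexed by the sets $T\subseteq W$, and we write $f=\sum_Tf^T$ accordingly. The decomposition is characterized as follows: for $W'\subseteq W$, averaging over the variables $\gamma_z$ with $z\in W'$ is the orthogonal projection
\[
f\longmapsto\sum_{T\cap W'=\emptyset}f^T.
\]
In particular $f^\emptyset=\EE f$. See \cite[Section 8.3]{OD}. The decomposition is taken entry by entry, so it commutes with multiplication by constant matrices.

\section{Reservoirs in chordal graphs}\label{sec:chordal}

To prove Proposition~\ref{prop:minmax} by induction, we allow vertices to have costs, and we require only some vertices to be dominated. For $R\subseteq V(G)$ and $c\colon V(G)\to\mathbb{Z}$, let $\mu(G,R,c)$ be the least value of $c(A)=\sum_{v\in A}c(v)$ over the independent sets $A$ with $R\subseteq N[A]$.

\begin{lem}\label{lem:costs}
Let $G$ be chordal, and suppose that $c=1$ on $R$. Then there is an independent set $W\subseteq R$ such that every independent set $A$ satisfies
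\[
c(A)+|W\setminus N[A]|\geq\mu(G,R,c).
\]
\end{lem}

\begin{proof}
We induct on the number of vertices, the empty graph being trivial. Let $v$ be a simplicial vertex, and let $G'=G-v$.

\smallskip
\emph{Case 1}: $v\notin R$ and $c(v)\geq1$. Let $W$ be given by induction for $(G',R,c)$. Clearly $\mu(G',R,c)\geq\mu(G,R,c)$, so the inequality holds for the sets $A$ that avoid $v$. Adding $v$ to such a set raises its cost by at least one. It lowers $|W\setminus N[A]|$ by at most one, since $W$ has at most one vertex in the clique $N[v]$. So the inequality holds for all $A$.

\smallskip
\emph{Case 2}: $v\in R$ or $c(v)\leq0$. Let $R'=R\setminus N[v]$. Let $c'$ equal $c-c(v)$ on $N(v)$, and equal $c$ on the rest of $G'$. Then $c'=1$ on $R'$. An independent set $A$ of $G$ has at most one vertex in $N[v]$, so
\begin{equation}\label{eq:cost}
c(A)=c'(A\setminus\{v\})+
\begin{cases}
c(v)&\text{if $A$ meets $N[v]$,}\\
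0&\text{otherwise.}
\end{cases}
\end{equation}
Take a set attaining $\mu'=\mu(G',R',c')$, and add $v$ to it if it misses $N(v)$. The result is independent and meets the clique $N[v]$, so it dominates $R$. Thus $\mu(G,R,c)\leq\mu'+c(v)$.

Let $W'$ be given by induction for $(G',R',c')$. It is disjoint from $N[v]$. Put $W=W'\cup\{v\}$ if $v\in R$, and $W=W'$ otherwise. For every independent set $A$ of $G$,
\[
c'(A\setminus\{v\})+|W'\setminus N[A]|\geq\mu'.
\]
We claim that $c(A)+|W\setminus N[A]|\geq\mu'+c(v)$, which finishes the proof. If $A$ meets $N[v]$, or if $c(v)\leq0$, this follows from \eqref{eq:cost}. Otherwise $c(v)=1$ and $v\in W\setminus N[A]$, and the vertex $v$ supplies the missing unit.
\end{proof}

Take $R=V(G)$ and $c=1$. For an independent set $S$ disjoint from $W$, the vertices $z\in W$ that extend $S$ are exactly those of $W\setminus N[S]$. So $W$ is a $\mu(G)$-reservoir, and Proposition~\ref{prop:minmax} is proved.

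\section{From families to subspaces}\label{sec:subspaces}

Given vectors $\gamma_z\in\RR^{2r}$ and a set $Y$ of indices, let $\omega_Y(\gamma)=\bigwedge_{z\in Y}\gamma_z$, with the factors in some fixed order. For a family $\cY$ of sets of size at most $r$, define
\[
E_\cY(\gamma)=\sum_{Y\in\cY}\omega_Y(\gamma)\wedge{\textstyle\bigwedge^{r-|Y|}}\CC^{2r}\ \subseteq\ K.
\]
Its dimension is the rank of a matrix with entries polynomial in $\gamma$, so it takes its largest value for almost every $\gamma$. We write this value as $\sigma(\cY)h$, where $0\leq\sigma(\cY)\leq2$.

We will bound $|\cY|$ in terms of $\sigma(\cY)$. For $m\geq1$, $i\geq0$, and $0\leq\sigma\leq2$, put
\[
\varphi_{m,i}(\sigma)=\binom{m-1}{i-1}\min(\sigma,1)+\binom{m-1}{i}(\sigma-1)_+,
\]
where $\binom{m-1}{-1}=0$. At $\sigma=0,1,2$ this is the size of the empty family, of a star, and of $\binom{[m]}{i}$. Pascal's rule gives
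\begin{equation}\label{eq:pascal}
\varphi_{m+1,i+1}=\varphi_{m,i+1}+\varphi_{m,i}.
\end{equation}

\begin{lem}\label{lem:shadow}
Let $m\geq i+2$ and $\cS\subseteq\binom{[m]}{i}$. If $|\nabla\cS|\leq\varphi_{m,i+1}(\sigma)$, then $|\cS|\leq\varphi_{m,i}(\sigma)$. The latter inequality is strict if $i\geq1$ and $0<\sigma<1$.
\end{lem}

\begin{proof}
The empty family satisfies both claims. By Kruskal-Katona, we may therefore assume that $\cS$ is a nonempty lexicographic initial segment. If $i=0$, then $|\nabla\cS|=m$ forces $\sigma=2$, and $\varphi_{m,0}(2)=1$.

Let $i\geq1$, and write $|\cS|=\varphi_{m,i}(\tau)$ with $0<\tau\leq2$. If $\tau\leq1$, then every member of $\cS$ contains $1$, and deleting $1$ gives a family of density $\tau$ on $\{2,\dots,m\}$. If $\tau>1$, then $\cS$ consists of all $i$-sets containing $1$ together with a family of density $\tau-1$ on $\{2,\dots,m\}$. In both cases, local LYM on $\{2,\dots,m\}$ gives $|\nabla\cS|\geq\varphi_{m,i+1}(\tau)$, strictly if $\tau<1$. Since $\varphi_{m,i+1}$ is strictly increasing, we get $\tau\leq\sigma$, and $\tau<\sigma$ if $\sigma<1$.
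\end{proof}

\begin{prop}\label{prop:size}
Let $0\leq j\leq r$ and $n\geq r+j$. Let $\cY\subseteq\binom{[n]}{j}$, and put $\sigma=\sigma(\cY)$. Then
\[
|\cY|\leq\varphi_{n,j}(\sigma).
\]
The inequality is strict if $j=r$, $n>2r$, and $0<\sigma<1$.
\end{prop}

\begin{proof}
If $j=0$, then either $\cY$ is empty, or $\cY=\{\emptyset\}$ and $\sigma=2$. So let $j\geq1$.

We first show that a shift cannot increase $\sigma(\cY)$, using the familiar description of a shift as a limit (see e.g.\ \cite{BGW}). Fix $\gamma$, and obtain $\gamma^t$ by replacing $\gamma_y$ with $\gamma_x+t\gamma_y$, where $t\neq0$. If $y\notin Y$ or $x\in Y$, then $\omega_Y(\gamma^t)$ is $\omega_Y(\gamma)$ or $t\,\omega_Y(\gamma)$. Otherwise
\[
\omega_Y(\gamma^t)=\pm\omega_{Y'}(\gamma)+t\,\omega_Y(\gamma),\qquad\text{where }Y'=(Y\setminus\{y\})\cup\{x\}.
\]
When $Y'\in\cY$, we may replace this generator by $\omega_Y(\gamma)$. When $Y'\notin\cY$, it tends to $\pm\omega_{Y'}(\gamma)$ as $t\to0$. So $E_\cY(\gamma^t)$ has a spanning list that converges to a spanning list of $E_{\shift_{x\leftarrow y}\cY}(\gamma)$. Rank cannot increase in a limit, as required.

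Thus there is a shifted family $\cY'$ with $|\cY'|=|\cY|$ and $\sigma(\cY')\leq\sigma$. Let $\cT_{m,i}$ be the family of $i$-subsets of $[m]$ that contain a member of $\cY'$. Taking $\gamma_z=e_z$ for $z\leq2r$ and $\gamma_z=0$ for $z>2r$ shows that
\[
|\cT_{2r,r}|\leq\sigma h=\varphi_{2r,r}(\sigma).
\]
We carry the bound $|\cT_{m,i}|\leq\varphi_{m,i}(\sigma)$ from $(2r,r)$ down to $(r+j,j)$, and then out to $(n,j)$.

Let $j\leq i<r$ and $m=r+i$, and suppose that the bound holds at $(m+1,i+1)$. Put $\cS=\cT_{m,i}$. The family $\cT_{m+1,i+1}$ contains $\nabla\cS$, and also contains each member of $\cS$ with $m+1$ added. By \eqref{eq:pascal},
\[
|\nabla\cS|+|\cS|\leq\varphi_{m,i+1}(\sigma)+\varphi_{m,i}(\sigma).
\]
If $|\cS|>\varphi_{m,i}(\sigma)$, then $|\nabla\cS|<\varphi_{m,i+1}(\sigma)$, contrary to Lemma~\ref{lem:shadow}. So the bound holds at $(m,i)$.

Now let $m\geq r+j$, and suppose that the bound holds at $(m,j)$. Let $\cS$ consist of the $(j-1)$-sets $Y\subseteq[m]$ with $Y\cup\{m+1\}\in\cY'$. As $\cY'$ is shifted, $\nabla\cS\subseteq\cT_{m,j}$. By Lemma~\ref{lem:shadow} and \eqref{eq:pascal},
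\[
|\cT_{m+1,j}|=|\cT_{m,j}|+|\cS|\leq\varphi_{m+1,j}(\sigma),
\]
strictly if $j\geq2$ and $0<\sigma<1$. Since $\cT_{n,j}=\cY'$, both claims follow.
\end{proof}

\section{A weighted inequality}\label{sec:weighted}

Let $J$ and $W$ be disjoint finite sets, not both empty, and fix a bipartite graph between them. In this section, $N(\cdot)$ denotes the set of neighbors in that graph. For $S\subseteq J$, put $W_S=W\setminus N(S)$.

Let $\cF$ be an intersecting family of nonempty sets of the form $S\cup Y$, where $S\subseteq J$, $Y\subseteq W_S$, and $|Y|\leq r$. Write
\[
\cF_S=\{Y\subseteq W:S\cup Y\in\cF\},\qquad E_S(\gamma)=E_{\cF_S}(\gamma),\qquad\sigma_S=\sigma(\cF_S).
\]
We use three properties of these subspaces.
\begin{enumerate}
\item[(E1)] $E_S(\gamma)$ does not depend on the vectors $\gamma_z$ with $z\in N(S)$.
\item[(E2)] If $S\cap S'=\emptyset$, then $E_S(\gamma)\perp\star E_{S'}(\gamma)$.
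\item[(E3)] $E_S(g\gamma)=gE_S(\gamma)$ for all $g\in SO(2r)$.
\end{enumerate}
The first and third are clear. For the second, any $Y\in\cF_S$ and $Y'\in\cF_{S'}$ share an element. So $\omega_Y\wedge\omega_{Y'}=0$, and \eqref{eq:hodge} applies to the real forms that span the two subspaces.

Call a pair of functions $a,b\colon2^J\to\RR$ \emph{admissible} if $0\leq a\leq b$ and both functions are weakly decreasing under inclusion. Define
\[
m_x=\sum_{S:\,x\in S}(a_S+b_S)\quad(x\in J),\qquad\qquad m_z=\sum_{S:\,z\in W_S}a_S\quad(z\in W).
\]

\begin{thm}\label{thm:weighted}
Every admissible pair satisfies
\[
\Phi(a,b):=\sum_{S\subseteq J}\Bigl(a_S\min(\sigma_S,1)+b_S(\sigma_S-1)_+\Bigr)\leq\max_{v\in J\cup W}m_v.
\]
\end{thm}

When $W$ is empty, this is the weighted form of Chv\'atal's conjecture proved in \cite{CLL}. The new feature is that a vertex of $W$ is charged only the smaller weight $a_S$, and only for the sets $S$ that contain none of its neighbors.

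\subsection{An orthogonality relation}

Let $\CC^{2^J}$ have the orthonormal basis $(\delta_S)_{S\subseteq J}$. The vectors $p_A=\sum_{S\subseteq A}\delta_S$, for $A\subseteq J$, form a second basis. Put
\[
U(\gamma)=\bigoplus_{A\subseteq J}p_A\otimes E_A(\gamma)\ \subseteq\ \CC^{2^J}\otimes K.
\]
We write an operator $X$ on $\CC^{2^J}\otimes K$ as a matrix of blocks $X_{S,S'}\in\End K$, using the basis $(\delta_S)$.

For $T\subseteq W$, the subsets $Z$ of $J\setminus N(T)$ act freely on pairs of subsets of $J$ by
\[
(S,S')\longmapsto(S\sd Z,\,S'\sd Z).
\]
A \emph{class} $C=(T,\cO,\alpha,\beta)$ consists of a set $T\subseteq W$, an orbit $\cO$ of this action, and two signs $\alpha,\beta\in\{+,-\}$. Its sign is
\[
\sgn C=\alpha\beta(-1)^{|S|+|S'|},
\]
which does not depend on the choice of $(S,S')\in\cO$. For an operator $X$ depending on $\gamma$, put
\[
X[C]=\sum_{(S,S')\in\cO}P_\alpha\,(X_{S,S'})^T\,P_\beta.
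\]
The superscript $T$ denotes an Efron-Stein component, as in Section~\ref{sec:background}.

\begin{lem}\label{lem:orth}
Suppose that $X(\gamma)$ is bounded and measurable, with image in $U(\gamma)$ for every $\gamma$. Then
\[
\sum_C\sgn C\cdot\|X[C]\|^2=0.
\]
\end{lem}

\begin{proof}
For $Z\subseteq J$, let $\EE_Z$ denote averaging over the vectors $\gamma_z$ with $z\in N(Z)$. The condition $Z\cap N(T)=\emptyset$ is equivalent to $T\cap N(Z)=\emptyset$, and $\sum_{\alpha,\beta}\alpha\beta P_\alpha gP_\beta=\star g\star$. Expanding the squares and summing over $T$, $\alpha$, and $\beta$ therefore gives
\[
\sum_C\sgn C\cdot\|X[C]\|^2=\sum_{Z,S,S'\subseteq J}(-1)^{|S|+|S'|}\bigl\langle\EE_ZX_{S,S'},\ \star X_{S\sd Z,\,S'\sd Z}\star\bigr\rangle.
\]
We show that the sum over $S$ vanishes for each fixed $Z$ and $S'$.

The block columns of $X$ indexed by $S'$ and by $S'\sd Z$ both map $K$ into $U(\gamma)$. Hence there are functions $f_A$ and $g_A$, whose values have image in $E_A(\gamma)$, such that
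\[
X_{S,S'}=\sum_{A\supseteq S}f_A\qquad\text{and}\qquad X_{S,\,S'\sd Z}=\sum_{A\supseteq S}g_A\qquad\text{for all }S.
\]
Up to sign, the sum over $S$ is then
\[
\sum_{A,A'\subseteq J}\Biggl(\sum_{\substack{S\subseteq A\\ S\sd Z\subseteq A'}}(-1)^{|S|}\Biggr)\bigl\langle\EE_Zf_A,\ \star g_{A'}\star\bigr\rangle.
\]
If $x\in A\cap A'$, then the involution $S\mapsto S\sd\{x\}$ shows that the inner sum is zero. If $Z\not\subseteq A\cup A'$, then the inner sum is empty. In the remaining case, $A$ and $A'$ are disjoint and $\EE_Z=\EE_{Z\cap A'}\EE_{Z\cap A}$, so
\[
\bigl\langle\EE_Zf_A,\ \star g_{A'}\star\bigr\rangle=\bigl\langle\EE_{Z\cap A}f_A,\ \star(\EE_{Z\cap A'}g_{A'})\star\bigr\rangle.
\]
By (E1), the values of $\EE_{Z\cap A}f_A$ still have image in $E_A(\gamma)$, and those of $\EE_{Z\cap A'}g_{A'}$ still have image in $E_{A'}(\gamma)$. The inner product is zero by (E2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

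The admissible pairs form a rational polyhedral cone. By continuity and scaling, we may assume that $a$ and $b$ take integer values. Write $m=\max_vm_v$.

\smallskip
\emph{Step 1: The operator.} For a sign $\eta$ and an integer $\ell\geq1$, let $\Pi_{\eta,\ell}(\gamma)$ be the orthogonal projection onto the subspace
\[
\bigoplus_{A:\,\ell\leq a_A}p_A\otimes E_A(\gamma)\ \oplus\bigoplus_{A:\,a_A<\ell\leq b_A}p_A\otimes\bigl(E_A(\gamma)\cap K^\eta\bigr)
\]
of $U(\gamma)$. Only finitely many of these are nonzero. Put
\[
X=\sum_{\eta,\ell}\Pi_{\eta,\ell}\qquad\text{and}\qquad u=\EE\tr X.
\]
Almost surely $\dim E_A=\sigma_Ah$, and so $\dim(E_A\cap K^\eta)\geq(\sigma_A-1)_+h$. Therefore
\begin{equation}\label{eq:trace}
u\geq2h\sum_A\Bigl(a_A\sigma_A+(b_A-a_A)(\sigma_A-1)_+\Bigr)=2h\,\Phi(a,b).
\end{equation}

Let $w_\eta(S,\alpha)$ be $b_S$ if $\alpha=\eta$, and $a_S$ otherwise. By admissibility, the image of $\Pi_{\eta,\ell}$ lies in the sum of the spaces $\delta_S\otimes K^\alpha$ with $w_\eta(S,\alpha)\geq\ell$. As $\Pi_{\eta,\ell}$ is self-adjoint, it follows that
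\begin{equation}\label{eq:support}
P_\alpha(\Pi_{\eta,\ell})_{S,S'}P_\beta=0\quad\text{unless}\quad\ell\leq\min\bigl(w_\eta(S,\alpha),\,w_\eta(S',\beta)\bigr).
\end{equation}

\smallskip
\emph{Step 2: Positive classes.} Consider the two classes with $T=\emptyset$, with $\cO=\{(S,S):S\subseteq J\}$, and with $\alpha=\beta$. The corresponding $X[C]$ are constant and mutually orthogonal. Their sum is an operator of trace $u$ on the $2h$-dimensional space $K$. By Cauchy-Schwarz,
\begin{equation}\label{eq:positive}
\sum_{\sgn C=1}\|X[C]\|^2\geq\frac{u^2}{2h}.
\end{equation}

\smallskip
\emph{Step 3: Negative classes.} Let $C=(T,\cO,\alpha,\beta)$ have sign $-1$. Then $X[C]$ is the sum of the terms
\begin{equation}\label{eq:terms}
P_\alpha\bigl((\Pi_{\eta,\ell})_{S,S'}\bigr)^TP_\beta
\end{equation}
over all $\eta$, $\ell$, and $(S,S')\in\cO$. We claim that at most $2m$ of these terms are nonzero.

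Suppose first that $(\emptyset,\emptyset)\notin\cO$, and take $(S,S')\in\cO$. If $S\neq S'$, choose $x\in S\sd S'$. If $S=S'$, then $S$ must meet $N(T)$, and we choose $x\in S\cap N(T)$. Either way, every pair in $\cO$ has $x$ in at least one coordinate. Also, a pair in $\cO$ is determined by either of its coordinates. By \eqref{eq:support}, the number of nonzero terms is at most
\[
\sum_\eta\Bigl(\sum_{S\ni x}w_\eta(S,\alpha)+\sum_{S'\ni x}w_\eta(S',\beta)\Bigr)=2m_x.
\]

Suppose next that $(\emptyset,\emptyset)\in\cO$. Then $\cO$ consists of the pairs $(S,S)$ with $T\subseteq W_S$, and $\alpha\neq\beta$ because $C$ is negative. The minimum in \eqref{eq:support} is thus $a_S$ for both values of $\eta$. If $T$ contains a vertex $z$, then there are at most $2m_z$ nonzero terms. If $T$ is empty, then $((\Pi_{\eta,\ell})_{S,S})^T=\EE(\Pi_{\eta,\ell})_{S,S}$. This operator commutes with $SO(2r)$, by (E3) and because $K^\eta$ and the Gaussian measure are $SO(2r)$-invariant. So every term vanishes by Lemma~\ref{lem:schur}. This proves the claim.

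Let $\epsilon$ be the unitary involution $\delta_S\otimes\xi\mapsto(-1)^{|S|}\delta_S\otimes\star\xi$. Fix $\Pi=\Pi_{\eta,\ell}$. As $C$ runs over the negative classes, the terms \eqref{eq:terms} that come from $\Pi$ run once through the orthogonal components of $\frac12(\Pi-\epsilon\Pi\epsilon)$. Since $\Pi$ and $\epsilon\Pi\epsilon$ are orthogonal projections, the sum of their squared norms is
\[
\tfrac14\EE\tr\bigl((\Pi-\epsilon\Pi\epsilon)^2\bigr)=\tfrac12\EE\bigl(\tr\Pi-\tr(\Pi\,\epsilon\Pi\epsilon)\bigr)\leq\tfrac12\EE\tr\Pi.
\]
We apply Cauchy-Schwarz within each class, using the claim, and sum to obtain
\begin{equation}\label{eq:negative}
\sum_{\sgn C=-1}\|X[C]\|^2\leq2m\cdot\frac u2=mu.
\end{equation}

By Lemma~\ref{lem:orth}, the left sides of \eqref{eq:positive} and \eqref{eq:negative} are equal. Hence $u\leq2hm$, and \eqref{eq:trace} gives $\Phi(a,b)\leq m$. \qed

\section{EKR and strict EKR}\label{sec:EKR}

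We now prove Theorem~\ref{thm:reservoir}. Let $W$ be a $d$-reservoir of $\Delta$, where $d\geq2r$, and let $J$ be the set of the other vertices. Join $x\in J$ to $z\in W$ when $\{x,z\}\notin\Delta$, and use the notation of Section~\ref{sec:weighted} for this bipartite graph.

By the first reservoir condition, the faces of $\Delta$ are exactly the sets $S\cup Y$ where $S\subseteq J$ is a face and $Y\subseteq W_S$. Let $\cD$ be the set of faces $S\subseteq J$ with $|S|\leq r$. For $S\in\cD$, put $n_S=|W_S|$ and $j_S=r-|S|$. The second reservoir condition gives
\begin{equation}\label{eq:room}
n_S\geq d-|S|\geq r+j_S\geq2j_S.
\end{equation}

\subsection{The upper bound}

For $S\in\cD$, set
\[
a_S=\binom{n_S-1}{j_S-1}\qquad\text{and}\qquad b_S=\binom{n_S-1}{j_S},
\]
and set $a_S=b_S=0$ for all other $S\subseteq J$. Then $a_S\leq b_S$ by \eqref{eq:room}. If $S'\in\cD$ is obtained by adding one vertex to $S$, then $n_{S'}\leq n_S$ and $j_{S'}=j_S-1$, so
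\begin{equation}\label{eq:chain}
a_{S'}\leq b_{S'}\leq a_S\leq b_S.
\end{equation}
Thus $(a,b)$ is admissible.

Exactly $a_S+b_S$ faces of size $r$ meet $J$ in $S$, and exactly $a_S$ of them contain a given $z\in W_S$. So $m_v=f_{r-1}(\link_\Delta v)$ for every vertex $v$.

Let $\cF$ be an intersecting family of $r$-element faces. By \eqref{eq:room}, Proposition~\ref{prop:size} applies to each $\cF_S\subseteq\binom{W_S}{j_S}$. Together with Theorem~\ref{thm:weighted}, it gives
\begin{equation}\label{eq:final}
|\cF|=\sum_{S\in\cD}|\cF_S|\leq\sum_{S\in\cD}\varphi_{n_S,j_S}(\sigma_S)=\Phi(a,b)\leq\max_vf_{r-1}(\link_\Delta v).
\end{equation}
So $\Delta$ is $r$-EKR.

\subsection{Strictness}

Suppose that $d>2r$, and that equality holds throughout \eqref{eq:final}. It suffices to find a vertex that lies in every member of $\cF$.

Now $n_S>2j_S$, so $a_S<b_S$ for all $S\in\cD$. By \eqref{eq:chain}, both $a$ and $b$ are strictly decreasing on $\cD$. The pair $(a,b)$ therefore stays admissible under all small changes of its positive coordinates. These coordinates are $b_S$ for $S\in\cD$, and $a_S$ for $S\in\cD$ with $|S|<r$.

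Regard $\Phi$ and the $m_v$ as linear forms in these coordinates, keeping the numbers $\sigma_S$ fixed. Theorem~\ref{thm:weighted} gives $\Phi\leq\max_vm_v$ on a neighborhood of our point, with equality at the point itself. So $\Phi$ is a subgradient there of the convex function $\max_vm_v$. It follows that
\[
\Phi=\sum_v\lambda_vm_v
\]
as linear forms, for some probability distribution $\lambda$ on the vertices. Comparing the coefficients of $a_\emptyset$ and $b_\emptyset$ gives $\sigma_\emptyset=\lambda(W)$. Since $r\geq2$, we may also compare the coefficients of $b_{\{x\}}$ and $a_{\{x\}}$ for $x\in J$, which gives
\begin{equation}\label{eq:coeff}
(\sigma_{\{x\}}-1)_+=\lambda_x\qquad\text{and}\qquad\min(\sigma_{\{x\}},1)=\lambda_x+\lambda(W_{\{x\}}).
\end{equation}

We have $|W|>2r$, and equality holds in Proposition~\ref{prop:size} for $\cF_\emptyset$. So $\sigma_\emptyset$ is $0$ or $1$.

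\smallskip
\emph{Case 1}: $\sigma_\emptyset=1$. Then $\cF_\emptyset$ is an intersecting family of $\binom{|W|-1}{r-1}$ subsets of $W$, each of size $r$. By Theorem~\ref{thm:EKR}, it consists of all $r$-subsets of $W$ through some $z$. Any $r$-set that avoids $z$ is disjoint from one of these. So every member of $\cF$ contains $z$.

\smallskip
\emph{Case 2}: $\sigma_\emptyset=0$. Then $\lambda(W)=0$, and $\lambda_x>0$ for some $x\in J$. By \eqref{eq:coeff} we get in turn $\sigma_{\{x\}}>1$, then $\lambda_x=1$, and then $\sigma_{\{x\}}=2$. Equality in \eqref{eq:final} now says that $\cF$ contains $\{x\}\cup Y$ for every $(r-1)$-subset $Y$ of $W_{\{x\}}$. As $|W_{\{x\}}|\geq2r$, any $r$-set that avoids $x$ is disjoint from one of these. So every member of $\cF$ contains $x$.

\smallskip
This completes the proof of Theorem~\ref{thm:reservoir}, and with it that of Theorem~\ref{thm:chordal}. \qed

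\subsection{Graphs without large reservoirs}

We have not proved Conjecture~\ref{conj:HTB} in general, and Proposition~\ref{prop:minmax} does not extend to all graphs. The complete bipartite graph $K_{k,k}$ has $\mu=k$ but has no $2$-reservoir, since a single vertex is adjacent to the whole opposite side. The $5$-cycle has $\mu=2$ and a Cohen-Macaulay independence complex, but it also has no $2$-reservoir. In particular, our methods leave open whether the near-cone hypothesis can be dropped from the depth theorems of \cite{Woo,BW}.

\end{document}
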